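\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Ha}{\mathcal{H}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\newcommand{\loc}{\mathrm{loc}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prelim}[theorem]{Preliminaries}
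\numberwithin{equation}{section}

\begin{document}

\title[The gradient-free Willmore approximation]{$\Gamma$--convergence and its failure for the gradient-free diffuse approximation of the Willmore functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dabrock, Kn\"uttel and R\"oger introduced a gradient-free diffuse Willmore energy, identified a candidate for its $\Gamma$--limit, and proved the lower bound for phase fields with an asymptotic expansion. We prove the lower bound in every dimension and without an ansatz, provided that the potential energy stays bounded near the boundary of the domain and the potential has no critical points beyond its wells, including at infinity. This gives the $\Gamma$--convergence of the sum of diffuse perimeter and diffuse Willmore energy at $C^2$ sets. Neither hypothesis can be dropped. In particular, the $\Gamma$--limit of the diffuse Willmore energy alone is zero at every set if the domain is a cylinder and, for the usual symmetric potentials, if it is a ball or any planar $C^2$ domain.
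\end{abstract}
\subjclass[2020]{49J45, 49Q20, 35B25}
\keywords{Willmore functional, phase-field model, $\Gamma$--convergence, sharp interface limit}

\maketitle

\section{Introduction}

The Willmore functional
\[
 \calW(\Gamma)=\int_\Gamma H^2\,d\Ha^{n-1}
\]
measures the bending of a hypersurface $\Gamma\subset\R^n$ with mean curvature $H$. Its standard phase field approximation was proposed by De Giorgi \cite{DG} and modified by Bellettini and Paolini \cite{BP}. For a double well potential $F$ put
\begin{equation}\label{eq:ew}
 e_\eps(v):=\frac\eps2|\nabla v|^2+\frac1\eps F(v),\qquad
 w_\eps(v):=-\eps\Delta v+\frac1\eps F'(v).
\end{equation}
The integral of $e_\eps(v)$ approximates the perimeter \cite{MM}, and the integral of $\eps^{-1}w_\eps(v)^2$ is the diffuse Willmore energy. For the quartic potential, the $\Gamma$--convergence of their sum at smooth sets was proved by R\"oger and Sch\"atzle \cite{RS} for $n\le3$, see also \cite{NT}, and recently by Freguglia and Inversi \cite{FI} for all $n$. These results assume a bound on the diffuse perimeter in the whole domain.

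\medskip
A different approximation of the perimeter was studied by Solci and Vitali \cite{SV} and by Amstutz and Van Goethem \cite{AvG}. For a double well potential $W$ it reads
\begin{equation}\label{eq:P}
 \calP_\eps(u):=\min_{v\in H^1(\Omega)}\int_\Omega\Big(\frac\eps2|\nabla v|^2+\frac1{2\eps}(u-v)^2+\frac1{2\eps}W(u)\Big)dx .
\end{equation}
The minimizer $v=\calA_\eps u$ is the weak solution of $-\eps^2\Delta v+v=u$ with homogeneous Neumann conditions. Dabrock, Kn\"uttel and R\"oger \cite{DKR} squared the $L^2$-gradient of $\calP_\eps$ and obtained the gradient-free diffuse Willmore energy
\begin{equation}\label{eq:W}
 \calW_\eps(u):=\frac1{\eps^3}\int_\Omega\big(f(u)-\calA_\eps u\big)^2dx,\qquad f(r):=r+\frac12W'(r).
\end{equation}
Their candidate for the $\Gamma$--limit of $\calW_\eps$ is $c_0\sigma\calW$, with the constants in \eqref{eq:const} below. They constructed recovery sequences \cite[Theorem 3.10]{DKR} and proved the lower bound for phase fields that have an asymptotic expansion around the interface \cite[Theorem 3.9]{DKR}. The general lower bound was left open, also in the thesis \cite{Kn}, and to our knowledge it has not been proved in any dimension.

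\medskip
The goal of this paper is to prove this lower bound and to show where it stops being true. There are three results.
\begin{enumerate}
\item For every $n\ge2$ the $\Gamma$--liminf inequality holds along all sequences for which $\eps^{-1}\int W(u_\eps)$ stays bounded \emph{in a neighborhood of $\partial\Omega$}, provided that $W$ satisfies condition \eqref{eq:condW} below (Theorem~\ref{thm:liminf}). Hence $\calW_\eps+\lambda\calP_\eps$ $\Gamma$--converges to $c_0\sigma\calW+\lambda c_0\calP$ at $C^2$ sets $E\Subset\Omega$ for each $\lambda>0$. For phase fields that equal $-1$ outside a fixed compact set no perimeter term is needed (Corollary~\ref{cor:gamma}).
\item Without the bound near $\partial\Omega$ the proposed $\Gamma$--convergence is false. In cylinders, and for symmetric potentials also in domains of revolution and in all planar $C^2$ domains, the $\Gamma$--limit of $\calW_\eps$ is \emph{zero at every set}. This persists if the diffuse perimeter is only allowed to diverge at an arbitrarily slow rate (Theorem~\ref{thm:zero}).
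\item For some potentials that are allowed in \cite{DKR} but violate \eqref{eq:condW}, the lower bound fails even if the diffuse perimeters converge (Theorem~\ref{thm:potential}).
\end{enumerate}
We do not determine the $\Gamma$--limit of $\calW_\eps$ alone in an arbitrary domain of dimension $n\ge3$, and we do not treat the gradient flows considered in \cite{DKR}.

\medskip
For the lower bound we show that $\calW_\eps$ controls the standard diffuse Willmore energy of an auxiliary function, for an effective potential $F$. This potential is not quartic and may have several critical points, and the comparison loses the constant, so we cannot simply quote \cite{RS,FI}. We do follow the scheme of \cite{HT,RS,FI}: control of the discrepancy, monotonicity formula, lower density bound, and Allard's rectifiability theorem. In \cite{FI} the positive part of the discrepancy is controlled by an $L^1$ estimate of order $\eps$. We use a bound on its gradient that holds for every nonnegative potential, and we absorb it into the stress tensor. This bound is an integral version of Modica's inequality \cite{Mo}; for related estimates compare \cite{NT,BM}. We do not need integrality of the limit, because the idea of Sch\"atzle's locality theorem \cite{Sch} only requires a lower density bound.

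The counterexamples in (2) are laminates. If each of $k$ flat sheets is bent by an amount $1/k$, the total Willmore energy is of order $1/k$, and yet any local volume fraction can be produced. The difficulty is the Neumann condition contained in $\calA_\eps$. In the plane we meet it by continuing the sheets as almost closed billiard trajectories. The mechanism differs from the one in \cite{BFP}, where De Giorgi's original functional loses its curvature term at bounded perimeter.

\begin{prelim}
Throughout, $n\ge2$ and $\Omega\subset\R^n$ is a bounded Lipschitz domain with outer normal $\nu$. Balls $B_r(x)$ are closed and $\|\cdot\|$ is the norm of $L^2(\Omega)$. For measurable $E\subset\Omega$ we put $u_E:=2\chi_E-1$. We write $\calP(E)$ for the perimeter in $\Omega$, $\partial^*E$ for the reduced boundary, and $\calW(E):=\calW(\partial E\cap\Omega)$ if $\partial E\cap\Omega$ is of class $C^2$. The mean curvature is the sum of the principal curvatures. The functionals \eqref{eq:P}, \eqref{eq:W} are $+\infty$ on $L^1(\Omega)\setminus L^2(\Omega)$, and $\Gamma$--limits are taken in $L^1(\Omega)$. Constants $c,C>0$ never depend on $\eps$.
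\end{prelim}

\begin{assumption}[on the double well potential]\label{ass:W}
As in \cite{DKR} we always assume that $W\in C^4(\R)$ is nonnegative, vanishes exactly at $\pm1$, grows at least linearly, and satisfies $W''(\pm1)>0$ and $f'>0$ on $[-1,1]$. Where stated we also require one of the conditions
\begin{gather}
 rW'(r)>0\ \text{ for }|r|>1,\qquad \liminf_{|r|\to\infty}|W'(r)|>0,\tag{W}\label{eq:condW}\\
 W\text{ is smooth and even},\qquad W'<0\ \text{ in }(0,1),\qquad W''(0)<0.\tag{S}\label{eq:condS}
\end{gather}
The potential $W(r)=\frac14(1-r^2)^2$ has all these properties.
\end{assumption}

\section{Reduction to one variable: The effective potential}

Let $g\in C^3([-1,1])$ be the inverse of $f|_{[-1,1]}$. As in \cite[Section 2]{DKR} we define
\[
 F(s):=\frac12\min_{|r|\le1}\big((r-s)^2+W(r)\big),\qquad s\in[-1,1].
\]
The minimum is attained at $r=g(s)$. Hence $F'(s)=s-g(s)=\frac12W'(g(s))$. Moreover $F>0$ in $(-1,1)$, $F(\pm1)=F'(\pm1)=0$ and $F''(\pm1)>0$, so that $F(s)$ is comparable to $(1-|s|)^2$. From now on \eqref{eq:ew} refers to this $F$. The constants of \cite{DKR} are
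\begin{equation}\label{eq:const}
 c_0=\int_{-1}^1\sqrt{2F}\,ds,\qquad \frac{c_0}{\sigma}=\int_{-1}^1(g')^2\sqrt{2F}\,ds .
\end{equation}

Let $q$ solve $q'=\sqrt{2F(q)}$, $q(0)=f(0)$. Fix an even $\eta\in C_c^\infty((-2,2);[0,1])$ with $\eta=1$ on $[-1,1]$. For $\delta>0$ put
\[
 q_\eps(r):=\eta(r/\delta)\,q(r/\eps)+\big(1-\eta(r/\delta)\big)\sgn r .
\]
If $d$ is the signed distance from a hypersurface and is smooth in $\{|d|<3\delta\}$, then
\begin{equation}\label{eq:profile}
 w_\eps\big(q_\eps(d)\big)=-q'(d/\eps)\Delta d+O(e^{-c/\eps})\quad\text{in }\{|d|\le2\delta\},
\end{equation}
and $w_\eps(q_\eps(d))=0$ elsewhere. By the coarea formula the integrals of $e_\eps$ and $\eps^{-1}w_\eps^2$ converge to $c_0$ times the area and the Willmore energy of the hypersurface.

The next two lemmas pass from $v$ to $u$ and from $u$ to $v$.

\begin{lemma}\label{lem:up}
Let $\eps\le1$, $v\in C^2(\overline\Omega;[-1,1])$, $w=w_\eps(v)$ and $\eps|w|\le1$. Then $u:=v-\eps^2\Delta v=g(v)+\eps w$ satisfies, with $C=C(W,\Omega)$,
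\[
 \calW_\eps(u)\le \frac C\eps\|w\|^2+C\int_{\partial\Omega}|\partial_\nu v|^2d\Ha^{n-1},\qquad
 \calP_\eps(u)\le\int_\Omega e_\eps(v)\,dx+C\eps\|w\|^2 .
\]
\end{lemma}

\begin{proof}
Put $\psi:=v-\calA_\eps u$ and $N^2:=\eps^2\|\nabla\psi\|^2+\|\psi\|^2$. Integration by parts gives $N^2=\eps^2\int_{\partial\Omega}\psi\,\partial_\nu v$, and the trace inequality gives $\int_{\partial\Omega}\psi^2\le CN^2/\eps$. Thus $\|\psi\|^2\le C\eps^3\int_{\partial\Omega}|\partial_\nu v|^2$. The first claim follows from $f(u)-\calA_\eps u=f(g(v)+\eps w)-f(g(v))+\psi$. For the second we use $v$ as a competitor in \eqref{eq:P} and note that $g(v)$ is a critical point of $r\mapsto(r-v)^2+W(r)$.
\end{proof}

\begin{lemma}[Truncation]\label{lem:trunc}
Assume \eqref{eq:condW} and $\calW_\eps(u)<\infty$. Let $\bar u:=\max\{-1,\min\{1,u\}\}$ and
\[
 v:=\calA_\eps\bar u,\quad y:=\calA_\eps(u-\bar u),\quad \hat y:=\min\{|y|,1\},\quad
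 h:=f(u)-\calA_\eps u,\quad \bar h:=f(\bar u)-v .
\]
Then $|v|\le1$ and, with $C=C(W)$,
\begin{equation}\label{eq:trunc}
 \|\bar h\|^2+\|\hat y\|^2+\int_\Omega(1-|\bar u|)\,\hat y\,dx\le C\|h\|^2=C\eps^3\calW_\eps(u).
\end{equation}
Moreover $\bar h=h+y$ on $\{|u|\le1\}$, and $w=w_\eps(v)$ satisfies
\begin{equation}\label{eq:wh}
 |\eps w|\le C|\bar h|,\qquad |\eps w-g'(v)\bar h|\le C\bar h^2 .
\end{equation}
\end{lemma}

\begin{proof}
The maximum principle gives $|v|\le1$, and \eqref{eq:wh} follows from $\eps w=\bar u-g(v)=g(v+\bar h)-g(v)$. Put $z:=u-\bar u$ and $p:=y-z$, so that
\begin{equation}\label{eq:y}
 \int_\Omega\big(\eps^2\nabla y\cdot\nabla\varphi+p\varphi\big)dx=0\quad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
On $\{|u|\le1\}$ we have $z=0$ and $\bar h=h+y$. On $\{|u|>1\}$ we have
\begin{equation}\label{eq:signs}
 y+h=z+\tfrac12W'(u)+\bar h ,
\end{equation}
and the three terms on the right have the sign of $u$. Hence $|z|,|\bar h|\le|y|+|h|$ in $\Omega$. Since $|\bar h|\le2$, also $|\bar h|\le|h|+2\hat y$.

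We claim that $p\sgn y\ge c\hat y-|h|$. By symmetry let $y>0$. If $z\le\hat y/2$ then $p\ge\hat y/2$. Otherwise $u>1$, and \eqref{eq:condW} together with $W''(1)>0$ gives $W'(u)\ge c\min\{z,1\}\ge c\hat y/2$. The claim then follows from \eqref{eq:signs}. Taking $\varphi=\hat y\sgn y$ in \eqref{eq:y} we obtain
\begin{equation}\label{eq:yest}
 \eps^2\int_{\{|y|<1\}}|\nabla y|^2dx+\|\hat y\|^2+\|\bar h\|^2\le C\|h\|^2 .
\end{equation}

It remains to estimate the integral in \eqref{eq:trunc}. Let $\beta\in C^2(\R)$ be odd and nondecreasing, the identity on $[-\frac12,\frac12]$ and constant on $[1,\infty)$. Put $\omega:=\calA_\eps\big((1-|\bar u|)\sgn y\big)$. Comparison with $\calA_\eps(1\pm\bar u)=1\pm v$ shows $|\omega|\le1-|v|$. We test the equation for $\omega$ with $\beta(y)$ and \eqref{eq:y} with $\omega\beta'(y)$. This yields
\[
 \int_\Omega(1-|\bar u|)|\beta(y)|\,dx=\int_\Omega\omega\big(\beta(y)-p\beta'(y)\big)dx-\eps^2\int_\Omega\omega\beta''(y)|\nabla y|^2dx .
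\]
On $\{|u|\le1\}$ we have $p=y$ and so $|\beta(y)-p\beta'(y)|\le C\hat y^2$. On $\{|u|>1\}$ we have $|\omega|\le|\bar h|$ and $|\beta(y)-p\beta'(y)|\le C(\hat y+|h|)$. By \eqref{eq:yest} the right-hand side is at most $C\|h\|^2$. Since $|\beta(y)|\ge\hat y/2$, the proof is complete.
\end{proof}

\section{The $\Gamma$--liminf estimate}

\begin{assumption}\label{ass:seq}
The potential satisfies \eqref{eq:condW}. We consider a sequence $\eps\to0$ and phase fields $u_\eps$ with $\sup_\eps\calW_\eps(u_\eps)<\infty$ such that, for some compact set $K\subset\Omega$,
\begin{equation}\label{eq:bdry}
 \limsup_{\eps\to0}\frac1\eps\int_{\Omega\setminus K}W(u_\eps)\,dx<\infty .
\end{equation}
\end{assumption}

We apply Lemma~\ref{lem:trunc} to $u_\eps$ and keep its notation, dropping the index $\eps$. We also write $e=e_\eps(v)$, and
\[
 \xi:=\frac\eps2|\nabla v|^2-\frac1\eps F(v)=\xi_+-\xi_-
\]
for the discrepancy and its positive and negative parts. We have $\|w\|^2\le C\eps$. Since $|v|\le1$ and $|\Delta v|\le2\eps^{-2}$, interior estimates give $v\in W^{2,p}_\loc(\Omega)$ for all $p<\infty$ and
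\begin{equation}\label{eq:lip}
 \eps|\nabla v|\le C(n)\quad\text{in }\{\dist(\cdot,\partial\Omega)>\eps\}.
\end{equation}

\subsection{Energy bounds and the discrepancy}
Fix $\tau_0\in(0,\frac12)$ such that $F'(s)(s-\sgn s)\ge F(s)$ for $1-\tau_0\le|s|\le1$, and let $Q:=\{|v|\le1-\tau_0\}$. We first recall that the energy near the wells is controlled by the rest, compare \cite{HT,RS}.

\begin{lemma}\label{lem:tail}
For $\phi\in C_c^1(\Omega)$ and $0<\tau\le\tau_0$ we have, with $C=C(W)$,
\begin{align}
 \int_{\{|v|>1-\tau\}}\phi^2e\,dx&\le C\tau\int_{\{|v|\le1-\tau\}}\phi^2e\,dx+C_\phi\sqrt\eps\Big(\int_\Omega\phi^2e\,dx\Big)^{1/2},\label{eq:tail}\\
 \int_\Omega\phi^2e\,dx&\le C\int_Q\phi^2e\,dx+C_\phi\,\eps .\label{eq:core}
\end{align}
\end{lemma}

\begin{proof}
Let $\zeta(s)=s-\sgn s$ for $|s|\ge1-\tau$, and let $\zeta$ be linear in between. Then $|\zeta|\le\min\{\tau,C\sqrt F\}$. Multiplying $w$ by $\phi^2\zeta(v)$ gives
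\[
 \int_\Omega\phi^2\Big(\eps\zeta'(v)|\nabla v|^2+\frac1\eps F'(v)\zeta(v)\Big)dx
 =\int_\Omega\zeta(v)\big(\phi^2w-2\eps\phi\nabla\phi\cdot\nabla v\big)dx .
\]
The right-hand side is bounded by the last term in \eqref{eq:tail}. On $\{|v|>1-\tau\}$ the bracket on the left is at least $e$. Elsewhere it is at least $-C\tau e$, because $\zeta'\ge-2\tau$, $F'\zeta\ge0$ for $|s|\ge1-\tau_0$, and $|F'|\le CF$ for $|s|\le1-\tau_0$. This proves \eqref{eq:tail}. The choice $\tau=\tau_0$ and Young's inequality give \eqref{eq:core}.
\end{proof}

\begin{lemma}[Gradient of the positive discrepancy]\label{lem:disc}
There is $b\in L^2_\loc(\Omega;\R^n)$ with $\nabla\xi_+=\sqrt\eps\,|\nabla v|\,b$ and
\begin{equation}\label{eq:b}
 \|\phi b\|\le\frac3{\sqrt\eps}\|\phi w\|+2\sqrt\eps\,\big\||\nabla\phi|\nabla v\big\|\quad\text{for all }\phi\in C_c^1(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $v$ is smooth. On $\{\nabla v\ne0\}$ let $N:=\nabla v/|\nabla v|$ and
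\[
 Y:=(N\cdot\nabla)N-(\Div N)N=\frac{D^2v\,\nabla v-\Delta v\,\nabla v}{|\nabla v|^2}.
\]
With $\Pi:=\Id-N\otimes N$ we have $DN=\Pi D^2v/|\nabla v|$, so $\tr\big((DN)^2\big)=|\Pi D^2v\,\Pi|^2/|\nabla v|^2\ge0$. Since $Y\cdot N=-\Div N$, we get
\[
 \Div Y=\tr\big((DN)^2\big)-(\Div N)^2\ge-|Y|^2,\qquad \nabla\xi=\eps|\nabla v|^2Y-w\nabla v .
\]
Let $\kappa>0$. On $A:=\{\xi>\kappa\}$ we have $0<\xi-\kappa\le\frac\eps2|\nabla v|^2$, because $F\ge0$. So the field $(\xi-\kappa)_+Y$, extended by zero, is locally Lipschitz and
\[
 \Div\big((\xi-\kappa)_+Y\big)\ge\chi_A\Big(\frac\eps2|\nabla v|^2|Y|^2-|w||\nabla v||Y|\Big).
\]
We multiply by $\phi^2$ and integrate by parts:
\[
 \frac12\int_A\phi^2\eps|\nabla v|^2|Y|^2dx\le\int_A\Big(\phi^2|w||\nabla v||Y|+|\phi||\nabla\phi|\,\eps|\nabla v|^2|Y|\Big)dx .
\]
By the Cauchy--Schwarz inequality and $\kappa\to0$,
\[
 \big\|\chi_{\{\xi>0\}}\phi\sqrt\eps\,|\nabla v|\,Y\big\|\le\frac2{\sqrt\eps}\|\phi w\|+2\sqrt\eps\,\big\||\nabla\phi|\nabla v\big\| .
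\]
Hence $b:=\chi_{\{\xi>0\}}\big(\sqrt\eps\,|\nabla v|Y-\eps^{-1/2}wN\big)$ has the required properties.

In general we mollify $v$ at fixed $\eps$. The mollifications take values in $[-1,1]$ and converge in $C^1_\loc$ and $H^2_\loc$. The associated fields $b$ are bounded in $L^2_\loc$, and any weak limit satisfies both assertions.
\end{proof}

We now add $\xi_+$ to the energy density and to the usual stress tensor:
\[
 \rho:=e+\xi_+=\eps|\nabla v|^2+\xi_-,\qquad S:=\rho\Id-\eps\nabla v\otimes\nabla v,\qquad a:=\frac{|w|}{\sqrt\eps}+|b| .
\]
Then $e\le\rho\le2e$ and $\Div S=w\nabla v+\nabla\xi_+$. Therefore
\begin{equation}\label{eq:S}
 0\le S\le\rho\Id,\qquad\tr S=(n-1)\rho+\xi_-,\qquad|\Div S|\le a\sqrt\rho .
\end{equation}

\begin{lemma}\label{lem:local}
The functions $\rho$ and $a^2$ are bounded in $L^1_\loc(\Omega)$, and $\xi_+\to0$ in $L^1_\loc(\Omega)$.
\end{lemma}

\begin{proof}
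On $Q$ we have $\tau_0\le1-|f(\bar u)|+|\bar h|\le C\sqrt{W(u)}+|\bar h|$. Thus $|Q\setminus K|\le C\eps$ by \eqref{eq:bdry} and \eqref{eq:trunc}. By \eqref{eq:lip} and \eqref{eq:core}, $\rho$ is bounded in $L^1_\loc(\Omega\setminus K)$.

Let $\phi\in C^\infty_c(\Omega)$ equal $1$ near an arbitrary compact set containing $K$. Then $\nabla\phi$ has compact support in $\Omega\setminus K$, so $\|\phi a\|\le C_\phi$ by \eqref{eq:b}. Testing $\Div S$ with the vector field $\phi^2x$ and using \eqref{eq:S} we find
\[
 (n-1)\int_\Omega\phi^2\rho\,dx\le C_\phi\int_{\supp\nabla\phi}\rho\,dx+C\|\phi a\|\Big(\int_\Omega\phi^2\rho\,dx\Big)^{1/2}.
\]
This proves the first claim.

It follows from Lemma~\ref{lem:disc} that $\xi_+$ is bounded in $W^{1,1}_\loc$, hence locally equi-integrable. Within a compact set, $\{|v|\le1-\tau\}$ has measure at most $C\eps/\tau^2$, so the integral of $\xi_+$ over it tends to zero. On the complement the integral is at most $C\tau+o(1)$ by \eqref{eq:tail}. Now let $\tau\to0$.
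\end{proof}

\subsection{The limit varifold}
Let $V_\eps$ be the $(n-1)$-varifold with weight $\eps|\nabla v|^2dx$ and planes $(\nabla v)^\perp$. Along a subsequence we have, in the sense of Radon measures,
\[
 \rho\,dx\to\mu,\qquad a^2dx\to\alpha,\qquad \xi_-\,dx\to\pi,\qquad V_\eps\to V .
\]
Here $\pi\le\mu$, and also $e\,dx\to\mu$.

\begin{proposition}\label{pro:density}
There is $\theta_0>0$ such that $\liminf_{r\to0}r^{1-n}\mu(B_r(x))\ge\theta_0$ for $\mu$-almost every $x$. Moreover $\pi=0$. Hence $\xi\to0$ in $L^1_\loc(\Omega)$ and $\mu$ is the weight of $V$.
\end{proposition}

\begin{proof}
Put $\Theta_\eps(s):=s^{1-n}\int_{B_s(x)}\rho$. The divergence theorem for $x'\mapsto S(x')(x'-x)$ and \eqref{eq:S} give
\begin{equation}\label{eq:mono}
 \Theta_\eps'(s)\ge s^{-n}\int_{B_s(x)}\xi_-\,dx'-s^{1-n}\int_{B_s(x)}a\sqrt\rho\,dx' .
\end{equation}
By \eqref{eq:lip} there is $\theta_1=\theta_1(n,W)>0$ such that $\Theta_\eps(\eps)\ge\theta_1$ whenever $x\in Q$ and $\dist(x,\partial\Omega)>2\eps$. Let $\theta_0:=2^{-n}\theta_1$. We claim that for all $B_r(x_0)\subset\Omega$
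\begin{equation}\label{eq:clear}
 \mu(B_r(x_0))<\theta_0r^{n-1}\quad\Longrightarrow\quad\mu(B_{r/4}(x_0))\le C(n,W)\,r^2\alpha(B_r(x_0)).
\end{equation}
Let $\eps$ be small and $x\in Q\cap B_{r/2}(x_0)$. Then $\Theta_\eps(r/2)\le\theta_1/2$. If we had $r\int_{B_s(x)}a\sqrt\rho\le\int_{B_s(x)}\rho$ for all $s\in[\eps,r/2]$, then \eqref{eq:mono} would give $\Theta_\eps(r/2)\ge e^{-1/2}\theta_1$, a contradiction. So the opposite inequality holds for some $s$, and it implies $\int_{B_s(x)}\rho\le r^2\int_{B_s(x)}a^2$. By the Besicovitch covering theorem,
\[
 \int_{Q\cap B_{r/2}(x_0)}\rho\,dx\le Cr^2\int_{B_r(x_0)}a^2dx .
\]
Together with \eqref{eq:core} this proves \eqref{eq:clear}.

By differentiation of measures, for $\mu$-almost every $x$ there is $L<\infty$ such that for all small $r$
\begin{equation}\label{eq:generic}
 \alpha(B_r(x))\le L^2\mu(B_r(x)),\qquad r^n\le L\mu(B_r(x)).
\end{equation}
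If $\mu(B_r(x))<\theta_0r^{n-1}$ for a sufficiently small $r$, then \eqref{eq:clear} gives $\mu(B_{r/4}(x))\le4^{-n-1}\mu(B_r(x))$. This can be iterated and contradicts the second inequality in \eqref{eq:generic}. The density bound follows.

Finally we integrate \eqref{eq:mono} at such a point and let $\eps\to0$. For $\Theta(s):=s^{1-n}\mu(B_s(x))$ and almost all small $s<r$ we obtain
\[
 \Theta(s)+\int_s^rt^{-n}\pi(B_t(x))\,dt\le\Theta(r)+L\int_s^r\Theta(t)\,dt .
\]
By Gronwall's lemma $\Theta$ is bounded near $0$, and hence $\int_0^rt^{-n}\pi(B_t(x))\,dt<\infty$. In view of the density bound this forces $\liminf_{t\to0}\pi(B_t(x))/\mu(B_t(x))=0$. Since $\pi\le\mu$ we conclude that $\pi=0$.
\end{proof}

The factor $\sigma$ comes from the distribution of the energy among the levels of $v$.

\begin{lemma}\label{lem:sigma}
We have $\eps g'(v)^2|\nabla v|^2dx\to\sigma^{-1}\mu$.
\end{lemma}

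\begin{proof}
Let $\beta:=(g')^2-\sigma^{-1}$ and $\zeta(s):=F(s)^{-1/2}\int_{-1}^s\beta\sqrt F$. By \eqref{eq:const} we have $\int_{-1}^1\beta\sqrt F=0$, so $|\zeta(s)|\le C(1-|s|)$. Hence $\gamma:=\zeta F'/(2F)$ and $\zeta'=\beta-\gamma$ are bounded. We multiply $w$ by $\phi\zeta(v)$, where $\phi\in C_c^1(\Omega)$, and use $\eps^{-1}F'(v)\zeta(v)=\gamma(v)(\eps|\nabla v|^2-2\xi)$. This gives
\[
 \int_\Omega\phi\,\beta(v)\,\eps|\nabla v|^2dx=\int_\Omega\Big(2\phi\gamma(v)\xi+\phi\zeta(v)w-\eps\zeta(v)\nabla\phi\cdot\nabla v\Big)dx\to0 .\qedhere
\]
\end{proof}

\subsection{The lower bound and the $\Gamma$--limit}

\begin{theorem}[$\liminf$ estimate]\label{thm:liminf}
Let $n\ge2$ and let $W$ satisfy \eqref{eq:condW}. Suppose that $u_\eps\to u_E$ in $L^1(\Omega)$ and that \eqref{eq:bdry} holds for some compact $K\subset\Omega$. If $\partial E\cap\Omega$ is of class $C^2$, then
\[
 c_0\sigma\calW(E)\le\liminf_{\eps\to0}\calW_\eps(u_\eps).
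\]
More generally, if $E$ is only measurable and the right-hand side is finite, then $E$ has locally finite perimeter in $\Omega$, and the inequality holds with $\calW(E)$ replaced by $\int_{M\cap\partial^*E}H_M^2\,d\Ha^{n-1}$ for any embedded $C^2$ hypersurface $M\subset\Omega$.
\end{theorem}

\begin{proof}
We may assume that $\calW_\eps(u_\eps)\to\Lambda<\infty$, so that Assumption~\ref{ass:seq} holds. Let $X\in C_c^1(\Omega;\R^n)$. Since $\Div(e\Id-\eps\nabla v\otimes\nabla v)=w\nabla v$ and $\xi\to0$, the first variation of $V$ is
\[
 \delta V(X)=-\lim_{\eps\to0}\int_\Omega w\,\nabla v\cdot X\,dx .
\]
For small $\tau>0$ we split this integral using $G:=\{|u|\le1-\tau,\ |y|\le1\}$.

Let $L:=\max_{[-1,1]}f'$. Outside $G$ we have $|v|>1-2L\tau$, or $|\bar h|\ge L\tau$, or $|y|>1$. By \eqref{eq:trunc} the last two sets have measure $O(\eps^3)$. Hence \eqref{eq:lip} and \eqref{eq:tail} give $\int_{\Omega\setminus G}\eps|\nabla v|^2|X|^2\le C_X\tau+o(1)$. So $\Omega\setminus G$ contributes at most $C_X\sqrt\tau+o(1)$.

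On $G$ we have $|\eps w-g'(v)h|\le C(\hat y+\bar h^2)$ by Lemma~\ref{lem:trunc}. By \eqref{eq:trunc} and \eqref{eq:lip} the error term contributes at most $C_X\eps^{-2}\int_G(\hat y+\bar h^2)\le C_X\eps/\tau$. For the main term,
\[
 \Big|\int_G\frac h\eps\,g'(v)\nabla v\cdot X\,dx\Big|\le\calW_\eps(u_\eps)^{1/2}\Big(\int_\Omega\eps g'(v)^2|\nabla v|^2|X|^2dx\Big)^{1/2}.
\]
We let $\eps\to0$, using Lemma~\ref{lem:sigma}, and then $\tau\to0$. This yields $|\delta V(X)|^2\le\sigma^{-1}\Lambda\int|X|^2d\mu$. Thus $V$ has a generalized mean curvature $\vec H$ with
\begin{equation}\label{eq:H}
 \sigma\int_\Omega|\vec H|^2d\mu\le\Lambda .
\end{equation}
A varifold with locally bounded first variation and almost everywhere positive density is rectifiable \cite[Theorem 5.5]{All}. By Proposition~\ref{pro:density} this applies to $V$, and Lemma~\ref{lem:locality} in the appendix shows that $|\vec H|\ge|H_M|$ holds $\mu$-almost everywhere on $M$.

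Finally $v=f(\bar u)-\bar h\to u_E$ in $L^1(\Omega)$ and $e\ge|\nabla\Phi(v)|$, where $\Phi'=\sqrt{2F}$. By lower semicontinuity of the total variation, $E$ has locally finite perimeter and $\mu\ge c_0\Ha^{n-1}|_{\partial^*E}$. The claim now follows from \eqref{eq:H}.
\end{proof}

Condition \eqref{eq:condW} entered only through Lemma~\ref{lem:trunc}, so it is not needed if $|u_\eps|\le1$. The phase fields in \cite[Theorem 3.9]{DKR} satisfy \eqref{eq:bdry}.

\begin{corollary}[$\Gamma$--convergence]\label{cor:gamma}
Let $n\ge2$, assume \eqref{eq:condW}, and let $E\Subset\Omega$ be open with $C^2$ boundary.
\begin{enumerate}
\item For every $\lambda>0$ the $\Gamma$--limit of $\calW_\eps+\lambda\calP_\eps$ at $u_E$ is $c_0\sigma\calW(E)+\lambda c_0\calP(E)$.
\item Let $K\subset\Omega$ be a compact neighborhood of $\overline E$. The restriction of $\calW_\eps$ to $\{u=-1\text{ in }\Omega\setminus K\}$ has the $\Gamma$--limit $c_0\sigma\calW(E)$ at $u_E$.
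\end{enumerate}
\end{corollary}

\begin{proof}
In both cases \eqref{eq:bdry} holds along sequences of bounded energy, so Theorem~\ref{thm:liminf} applies. Let $\hat v$ be the truncation of $\calA_\eps u_\eps$ at $\pm1$. Truncating both variables in \eqref{eq:P} shows $\calP_\eps(u_\eps)\ge\int_\Omega e_\eps(\hat v)$. If $\calP_\eps(u_\eps)$ is bounded then $\hat v\to u_E$, and hence $\liminf\calP_\eps(u_\eps)\ge c_0\calP(E)$ by \cite{MM}.

Now let $\partial E$ be smooth, with signed distance $d$ positive in $E$. By \cite[Theorem 3.10]{DKR} and its proof, $\calW_\eps(u_\eps)\to c_0\sigma\calW(E)$ for a family that equals $u_E$ outside a prescribed neighborhood of $\partial E$ and satisfies $|u_\eps-g(q(d/\eps))|\le C\eps e^{-c|d|/\eps}$. The competitor $q_\eps(d)$ in \eqref{eq:P} gives $\limsup\calP_\eps(u_\eps)\le c_0\calP(E)$. A $C^2$ boundary can be approximated in $C^2$ by smooth ones, and the $\Gamma$--limsup is lower semicontinuous.
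\end{proof}

\section{Unbounded perimeter: The $\Gamma$--limit vanishes}

\begin{theorem}\label{thm:zero}
Let one of the following hold.
\begin{enumerate}
\item[(i)] $\Omega=\Omega'\times(0,\ell)$, where $\Omega'\subset\R^{n-1}$ is a bounded Lipschitz domain.
\item[(ii)] $W$ satisfies \eqref{eq:condS}, and $\Omega\subset\R^n$ is a $C^2$ domain that is invariant under rotations of $x'=(x_1,x_2)$, for example a ball.
\item[(iii)] $W$ satisfies \eqref{eq:condS}, and $\Omega\subset\R^2$ is any bounded $C^2$ domain.
\end{enumerate}
Then for every measurable $E\subset\Omega$ and every family $\Lambda_\eps\to\infty$ there are $u_\eps\to u_E$ in $L^1(\Omega)$ with
\[
 \calW_\eps(u_\eps)\to0\qquad\text{and}\qquad\calP_\eps(u_\eps)\le\Lambda_\eps\ \text{ for small }\eps .
\]
In particular, if $0\le\lambda_\eps\to0$, the $\Gamma$--limit of $\calW_\eps+\lambda_\eps\calP_\eps$ is zero at every $u_E$.
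\end{theorem}

\begin{definition}
A set $D\subset\Omega$ has \emph{cost at most $\gamma$} if there are $v_\eps\in C^2(\overline\Omega;[-1,1])$ with $v_\eps\to u_D$ in $L^1(\Omega)$, such that $\sup_\Omega|w_\eps(v_\eps)|$ and $\int_\Omega e_\eps(v_\eps)$ stay bounded and
\[
 \limsup_{\eps\to0}\Big(\frac1\eps\|w_\eps(v_\eps)\|^2+\int_{\partial\Omega}|\partial_\nu v_\eps|^2d\Ha^{n-1}\Big)\le\gamma .
\]
\end{definition}

For such a set, Lemma~\ref{lem:up} provides $u_\eps\to u_D$ with $\limsup\calW_\eps(u_\eps)\le C\gamma$ and bounded $\calP_\eps(u_\eps)$. By a sufficiently slow diagonal argument, Theorem~\ref{thm:zero} follows once we show that \emph{$E$ can be approximated in $L^1$ by sets of arbitrarily small cost}. We will use that, for $\theta:\Omega\to[0,1]$,
\begin{equation}\label{eq:weak}
 \chi_{D_k}\overset{*}{\rightharpoonup}\theta\ \text{ in }L^\infty(\Omega)\quad\Longrightarrow\quad\|\chi_{D_k}-\chi_E\|_{L^1}\to\|\theta-\chi_E\|_{L^1}.
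\end{equation}
This holds because $|s-\chi_E|=s(1-2\chi_E)+\chi_E$ for $s\in[0,1]$.

\subsection{Laminates}

\begin{proof}[Proof of Theorem \ref{thm:zero} in cases (i) and (ii)]
In case (i) let $t:=\pi x_n/\ell$ and $\Omega_0:=\Omega$. In case (ii) let $t$ be the polar angle of $x'$ and $\Omega_0:=\Omega\setminus\{x'=0\}$. Choose $\vartheta\in C_c^\infty(\Omega_0;(-1,1))$ such that $\theta:=\frac1\pi\arccos\vartheta$ is as close to $\chi_E$ in $L^1(\Omega)$ as we like. Extend $\vartheta$ by zero and put
\[
 D_k:=\{x\in\R^n:\cos(kt(x))>\vartheta(x)\},\qquad k\in\mathbb N .
\]
Averaging in $t$ shows $\chi_{D_k}\overset*\rightharpoonup\theta$ in $\Omega$. By \eqref{eq:weak} it suffices to prove that $D_k\cap\Omega$ has cost at most $C_\vartheta/k$ for large $k$.

In $\Omega_0$ the boundary of $D_k$ consists of $O(k)$ disjoint smooth sheets. They are level sets of $t\pm\frac1k\arccos\vartheta$, and the level sets of $t$ are flat. So the mean curvature of the sheets is $O(1/k)$ on $\supp\vartheta$ and zero elsewhere. Hence
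\begin{equation}\label{eq:lam}
 \int_{\partial D_k\cap\Omega_0}H^2d\Ha^{n-1}\le\frac{C_\vartheta}k .
\end{equation}
Fix $k$ and let $d$ be the signed distance from $\partial D_k$, positive in $D_k$.

In case (i) take $v_\eps:=q_\eps(d)$ with $\delta$ small. Near $\partial\Omega$ this function depends only on $x_n$, and it is constant near the top and near the bottom of $\Omega$. Thus $\partial_\nu v_\eps=0$, and the claim follows from \eqref{eq:profile} and \eqref{eq:lam}.

In case (ii) the sheets meet on the axis. Choose $r>0$ with $\vartheta=0$ in $\{|x'|\le3r\}$, and then $\delta\ll r$. With the entire solution $U_k$ from Lemma~\ref{lem:entire}(b) put
\[
 v_\eps(x):=\eta(|x'|/r)\,U_k(x'/\eps)+\big(1-\eta(|x'|/r)\big)\,q_\eps(d(x)).
\]
Then $w_\eps(v_\eps)=0$ for $|x'|\le r$. For $r\le|x'|\le2r$ the two glued functions differ by $O(e^{-c/\eps})$ in $C^2$. So $\eps^{-1}\|w_\eps(v_\eps)\|^2$ converges to $c_0$ times the integral in \eqref{eq:lam}, and $\sup|w_\eps|$ and $\int e_\eps$ stay bounded.

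It remains to treat the boundary term. Near $\partial\Omega$ the function $v_\eps$ depends only on $x'$. As $\Omega$ is $C^2$ and rotationally symmetric, $(\nu_1,\nu_2)$ is a bounded multiple of $x'$. Hence $|\partial_\nu v_\eps|\le C|x'\cdot\nabla_{x'}v_\eps|$. By \eqref{eq:ends} and the decay of $sq'(s)$, the right-hand side is bounded and tends to zero off the half-hyperplanes $\{\cos kt=0\}$. These meet $\partial\Omega$ in an $\Ha^{n-1}$-null set, so $\int_{\partial\Omega}|\partial_\nu v_\eps|^2\to0$.
\end{proof}

\begin{remark}
The standard energy $\eps^{-1}\|w_\eps(v)\|^2$ contains no boundary condition, so for it the laminate of case (i) works in every bounded domain. The perimeter bound in \cite{RS,FI} can therefore not be omitted either.
\end{remark}

\subsection{Billiard loops}
Let $\Omega\subset\R^2$ be of class $C^2$. An \emph{arc} is a smooth regular curve that lies in $\Omega$ except for its end points, where it meets $\partial\Omega$ transversally. A \emph{chord} is a straight arc. A \emph{loop} is a closed chain of finitely many arcs in which consecutive arcs obey the law of reflection. The \emph{energy} of a finite family of loops is the integral of the squared curvature over all its arcs. The \emph{phase} of the family is the set of points around which the total winding number is odd.

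\begin{lemma}\label{lem:loop}
For each chord $\ell$ there are loops that consist of chords and of one arc arbitrarily $C^2$-close to $\ell$.
\end{lemma}

\begin{proof}
The billiard map, which sends a chord to the next one, is defined almost everywhere and preserves the finite measure $\sin\varphi\,ds\,d\varphi$ on initial points and angles \cite[Chapter 6]{CFS}. By Poincar\'e recurrence, any neighborhood of $\ell$ contains the first and the last chord of some trajectory $\ell_0,\dots,\ell_N$ with $N\ge2$. By cubic interpolation we find an arc close to $\ell$ with the initial point and tangent of $\ell_N$ and the final point and tangent of $\ell_0$. Together with $\ell_1,\dots,\ell_{N-1}$ it forms a loop.
\end{proof}

\begin{lemma}\label{lem:glue}
Assume \eqref{eq:condS}. The phase of a finite family of loops with energy $B$ can be approximated in $L^1(\Omega)$ by sets of cost at most $c_0B+\kappa$, for any $\kappa>0$.
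\end{lemma}

\begin{proof}
We first bring the loops into general position. Move the reflection points along $\partial\Omega$ and turn the end tangents, respecting the law of reflection, so that all reflection points are distinct and no arc is normal to $\partial\Omega$. Near these points the arcs are now disjoint. By the transversality theorem, a perturbation away from $\partial\Omega$ leaves only finitely many transversal double crossings. All these changes can be made arbitrarily small in $C^2$. Call the crossings and the reflection points \emph{vertices}. Near each vertex we replace the arcs by their tangents, using a cut-off on a small scale. This change is arbitrarily small in $C^1\cap H^2$. So the new energy is arbitrarily close to $B$, and the new phase $D$ is arbitrarily close to the old one in $L^1$. The function $u_D$ changes sign across each arc.

At every vertex $p$ take a solution $U_p$ from Lemma~\ref{lem:entire}(a), rotated as follows. At a crossing its four ends are parallel to the four rays leaving $p$. At a reflection point it is even with respect to the tangent line of $\partial\Omega$, and two of its ends are parallel to the two arcs; this is possible by the law of reflection. Since $F$ is even, we can choose the sign of $U_p$ in agreement with $u_D$.

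Let $r$ be so small that the discs $B_{4r}(p)$ are disjoint and contain only the straight pieces leaving $p$. The ends of $U_p((x-p)/\eps)$ have distance $O(\eps)$ from these pieces. We move each edge between two vertices by a perturbation of size $O(\eps)$ in $C^\infty$, so that it lies on the corresponding ends in the discs $B_{3r}(p)$. Let $d_\eps$ be the distance from the moved edges, taken positive on the side of $D$. With $\delta\ll r$ and $\eta_p:=\eta(|x-p|/r)$ put
\[
 v_\eps:=\sum_p\eta_p\,U_p\Big(\frac{x-p}\eps\Big)+\Big(1-\sum_p\eta_p\Big)q_\eps(d_\eps).
\]
Then $w_\eps(v_\eps)$ vanishes in $B_r(p)$ and is exponentially small in $B_{2r}(p)$. By \eqref{eq:profile}, $\eps^{-1}\|w_\eps(v_\eps)\|^2$ converges to $c_0$ times the energy of the family, and $\sup|w_\eps|$ and $\int e_\eps$ stay bounded.

Outside the discs $B_r(p)$ around reflection points, $\partial_\nu v_\eps$ is exponentially small. In such a disc take coordinates with $p=0$ and tangent line $\{x_2=0\}$. On $\partial\Omega$ we then have $|x_2|\le Cx_1^2$ and $|\nu_1|\le C|x_1|$. By \eqref{eq:ends}, $\nabla U_p$ and $D^2U_p$ decay exponentially in a cone around the tangent line, and by symmetry $\partial_2U_p=0$ on that line. For small $r$ it follows that
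\[
 |\partial_\nu v_\eps|\le\frac C\eps\Big(|x_1|+\frac{x_1^2}\eps\Big)e^{-c|x_1|/\eps}.
\]
Hence $\int_{\partial\Omega}|\partial_\nu v_\eps|^2=O(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero} in case (iii)]
Choose $\theta\in C_c^\infty(\Omega;[0,1))$ close to $\chi_E$ in $L^1$. For large $k$ put $h_j:=h_0+j/k$, $j\in\mathbb Z$. By Sard's theorem we can choose $h_0$ such that all lines $\{x_2=h_j\}$ are transversal to $\partial\Omega$. The sets
\[
 D_k:=\bigcup_j\Big\{h_j<x_2<h_j+\frac1k\theta(x_1,h_j)\Big\}\Subset\Omega
\]
satisfy $\chi_{D_k}\overset*\rightharpoonup\theta$. The lines intersect $\overline\Omega$ in finitely many chords. For each such chord, at height $h_j$, take a loop from Lemma~\ref{lem:loop}. Its curved arc is the graph of a function $\psi$ that is $C^2$-close to the constant $h_j$. Take also a second copy of this loop, in which $\psi$ is replaced by $\psi+\frac1k\theta(\cdot,h_j)$ over the given chord.

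The phase of such a pair is the region between the two graphs. If the approximation in Lemma~\ref{lem:loop} is fine enough, the phase of the whole family is therefore within $1/k$ of $D_k$ in $L^1$, and its energy is at most
\[
 \frac1k+\frac1{k^2}\sum_j\int_\R|\partial_1^2\theta(x_1,h_j)|^2dx_1\le\frac{C_\theta}k .
\]
Lemma~\ref{lem:glue} and \eqref{eq:weak} complete the proof.
\end{proof}

\section{The potential beyond the wells: A counterexample}

Let $W$ be a smooth even potential that equals $\frac14(1-r^2)^2$ for $|r|\le2$ and for $|r|\ge5$, is positive in between, and satisfies
\begin{equation}\label{eq:badW}
 W(r)=(|r|-7)^2\quad\text{for }3\le|r|\le4 .
\end{equation}
It satisfies the assumptions of \cite{DKR}, but not \eqref{eq:condW}.

\begin{theorem}\label{thm:potential}
For this potential and every smooth open set $E\Subset\Omega$ there are $u_\eps\to u_E$ in $L^1(\Omega)$, with $|u_\eps|\le4$ and $u_\eps=-1$ outside a fixed compact set, such that
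\[
 \calP_\eps(u_\eps)\to c_0\calP(E)\qquad\text{and}\qquad\calW_\eps(u_\eps)\to0 .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:badW} we have $f\big(\frac12(s\pm7)\big)=s$ for all $s\in[-1,1]$. Let $d$ be the signed distance from $\partial E$, and put $v:=q_\eps(d)$ and $w:=w_\eps(v)$. Then $\calA_\eps(g(v)+\eps w)=v$, and \eqref{eq:profile} gives $|w|\le C$ and $\int_\Omega|w|\le C\eps$. On $\{w\neq0\}$ let
\[
 u^*:=\frac12(v+7\sgn w),\qquad\theta:=\frac{\eps w}{u^*-g(v)}\in\big[0,\eps|w|\big].
\]
Fix a small $\eps$ and choose sets $G_j\subset\{w\ne0\}$ with $\chi_{G_j}\overset*\rightharpoonup\theta$ there. Let $u^j:=u^*$ on $G_j$ and $u^j:=g(v)$ elsewhere. Then $f(u^j)=v$ and $u^j\rightharpoonup g(v)+\eps w$ in $L^2(\Omega)$. Since $\calA_\eps$ is compact, $\calA_\eps u^j\to v$ strongly, that is, $\calW_\eps(u^j)\to0$ as $j\to\infty$. Moreover $|G_j|\to\int\theta\le C\eps^2$, and
\[
 \calP_\eps(u^j)\le\int_\Omega e_\eps(v)\,dx+\frac C\eps|G_j| .
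\]
We take $u_\eps:=u^j$ with $j=j(\eps)$ large. The lower bound for $\calP_\eps$ was shown in the proof of Corollary~\ref{cor:gamma}, without using \eqref{eq:condW}.
\end{proof}

\appendix

\section{Locality of the mean curvature}

For integral varifolds the next lemma is contained in \cite{Sch}. We follow the idea used there, quadratic decay of height and tilt, under a lower density bound.

\begin{lemma}\label{lem:locality}
Let $V$ be a rectifiable varifold of dimension $m=n-1$ in $\Omega$, with weight $\mu$ and mean curvature $\vec H\in L^2(\mu)$. Assume that its density is bounded below by a positive constant $\mu$-almost everywhere. Then for each embedded $C^2$ hypersurface $M\subset\Omega$ we have $|\vec H|\ge|H_M|$ $\mu$-almost everywhere on $M$.
\end{lemma}

\begin{proof}
Let $\nabla^V$ and $\Div_V$ denote tangential derivatives. We use Allard's isoperimetric inequality \cite[Theorem 7.1]{All} in the following form, valid for all $m\ge1$ and $0\le\psi\in C_c^1(\Omega)$:
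\begin{equation}\label{eq:sob}
 \int\psi\,d\mu\le C\mu(\{\psi>0\})^{1/m}\int\big(|\nabla^V\psi|+|\vec H|\psi\big)d\mu .
\end{equation}
The claim is local, so we may assume that the signed distance $d$ from $M$ is $C^2$. Put $G:=\Div_V\nabla d+\vec H\cdot\nabla d$. The first variation along $\psi\nabla d$ gives
\begin{equation}\label{eq:G}
 \int\nabla^V\psi\cdot\nabla^Vd\,d\mu=-\int\psi G\,d\mu\quad\text{for all }\psi\in C_c^1 .
\end{equation}
At $\mu$-almost every point of $M$ the tangent planes of $V$ and $M$ agree, so that $|\Div_V\nabla d|=|H_M|$. It thus suffices to show $G=0$ almost everywhere on $M$.

Let $x\in M$ be a Lebesgue point of $G$, $G^2$ and $|\vec H|^2$ at which $r^{-m}\mu(B_r(x))$ has a positive finite limit and $\mu(B_r(x)\setminus M)=o(r^m)$. Almost every point of $M$ is of this kind. Let $\phi$ be a cut-off function supported in $B_r(x)$, with $\phi=1$ on $B_{r/2}(x)$ and $|\nabla\phi|\le C/r$. Put
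\[
 A(r):=\int_{B_r(x)}d^2\,d\mu,\qquad I(r):=\int\phi^2|\nabla^Vd|^2d\mu .
\]
Taking $\psi=\phi^2d$ in \eqref{eq:G} yields
\begin{equation}\label{eq:cacc}
 I(r)\le Cr^{-2}A(r)+Cr^{m/2}A(r)^{1/2}.
\end{equation}
Next we apply \eqref{eq:sob} to $\psi=\phi^2d^2$, which vanishes on $M$. Using $|d|\le r$ in $B_r(x)$ and \eqref{eq:cacc} we find
\[
 A(r/2)\le o(r)\Big(A(r)^{1/2}I(r)^{1/2}+\frac{A(r)}r+r^{1+m/2}A(r)^{1/2}\Big)\le o(1)\big(A(r)+r^{m+4}\big).
\]
By iteration $A(r)=o(r^{m+4})$, and then $I(r)=o(r^{m+2})$ by \eqref{eq:cacc}. Finally \eqref{eq:G} with $\psi=\phi^2$ gives
\[
 \Big|\int\phi^2G\,d\mu\Big|\le Cr^{m/2-1}I(r)^{1/2}=o(r^m),
\]
so $G(x)=0$.
\end{proof}

\section{Entire solutions with several ends}

Under \eqref{eq:condS} the effective potential $F$ is smooth and even, with $F'<0$ in $(0,1)$ and $F''(0)<0$. Consider half-lines $\ell_1,\dots,\ell_{2k}$ in $\R^2$ with distinct directions. We say that a solution $U:\R^2\to(-1,1)$ of $\Delta U=F'(U)$ has the \emph{ends} $\ell_j$ if, for each $j$,
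\begin{equation}\label{eq:ends}
 \big|D^i\big(U-q(d_j)\big)(x)\big|\le Ce^{-c|x|},\qquad i=0,1,2,
\end{equation}
in the sector between the two bisectors adjacent to the direction of $\ell_j$. Here $d_j$ is a signed distance from the line containing $\ell_j$.

\begin{lemma}\label{lem:entire}
Assume \eqref{eq:condS}.
\begin{enumerate}
\item[(a)] For each $\varphi\in(0,\frac\pi2)$ there is a solution, even in both variables, with four ends in the directions $\pm\varphi$ and $\pi\pm\varphi$.
\item[(b)] For each $k\ge2$ there is a solution $U_k$ with the sign of $\cos kt$, where $t$ is the polar angle, whose ends are the $2k$ rays $\{\cos kt=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the main theorem of Kowalczyk, Liu and Pacard \cite{KLP}; for the symmetry see also \cite{Gui}. The exponential rate is given by the refined asymptotics theorem of \cite{dPKP}, also used in \cite{KLP}, together with interior elliptic estimates.

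The solutions in (b) are due to Alessio, Calamai and Montecchiari \cite{ACM}. We include an argument that gives the rate. Let $\Sigma:=\{|t|<\pi/(2k)\}$. Let $U$ be the maximal solution in $\Sigma$ with values in $[0,1]$ and zero boundary values, obtained by monotone iteration from the supersolution $1$. A minimizer of $\int\frac12|\nabla\psi|^2+F(\psi)$ in $H^1_0(B_R;[0,1])$, extended by zero, is a subsolution. Its energy is $O(R)$, so its maximum tends to $1$ as $R\to\infty$. Since $U$ lies above all translates supported in $\Sigma$, we have $U\to1$ uniformly as $\dist(\cdot,\partial\Sigma)\to\infty$. As $F''(1)>0$, the rate is exponential. Odd reflection extends $U$ to an entire solution.

Consider the half-sector between one side of $\Sigma$ and the bisector, with coordinates $s$ along that side and $d\ge0$ normal to it. Any limit of translates of $U$ along the side, as $s\to\infty$, is an entire solution that tends to $\pm1$ uniformly as $d\to\pm\infty$. Such a solution depends only on $d$ \cite{BHM}, so it equals $q(d)$. Hence $\psi:=U-q(d)$ tends to zero uniformly as $s\to\infty$ and solves $-\Delta\psi+\big(F''(q(d))+o(1)\big)\psi=0$. It vanishes for $d=0$ and is exponentially small on the bisector. The function
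\[
 \zeta(d):=q'(d)\Big(1+\int_0^d\frac{1-q}{(q')^2}\Big)
\]
solves $-\zeta''+F''(q)\zeta=1$ and lies between two positive constants on $[0,\infty)$. So for small $c$, large $s_0$ and any $\kappa>0$, the function $\zeta(d)(Ce^{-cs}+\kappa)$ is a positive supersolution in $\{s>s_0\}$. For large $C$, independent of $\kappa$, it dominates $|\psi|$ on the boundary and at infinity. The maximum principle and $\kappa\to0$ give $|\psi|\le Ce^{-cs}$. Now \eqref{eq:ends} follows by symmetry and interior estimates.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACM} F.~Alessio, A.~Calamai, P.~Montecchiari, Saddle-type solutions for a class of semilinear elliptic equations, Adv. Differential Equations 12 (2007), 361--380.

\bibitem{All} W.~K.~Allard, On the first variation of a varifold, Ann. of Math. 95 (1972), 417--491.

\bibitem{AvG} S.~Amstutz, N.~Van Goethem, Topology optimization methods with gradient-free perimeter approximation, Interfaces Free Bound. 14 (2012), 401--430.

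\bibitem{BFP} G.~Bellettini, M.~Freguglia, N.~Picenni, On a conjecture of De Giorgi about the phase-field approximation of the Willmore functional, arXiv:2206.04649.

\bibitem{BM} G.~Bellettini, L.~Mugnai, Approximation of the Helfrich's functional via diffuse interfaces, arXiv:0910.5645.

\bibitem{BP} G.~Bellettini, M.~Paolini, Approssimazione variazionale di funzionali con curvatura, Seminario di Analisi Matematica, Univ. Bologna, 1993.

\bibitem{BHM} H.~Berestycki, F.~Hamel, R.~Monneau, One-dimensional symmetry of bounded entire solutions of some elliptic equations, Duke Math. J. 103 (2000), 375--396.

\bibitem{CFS} I.~P.~Cornfeld, S.~V.~Fomin, Ya.~G.~Sinai, Ergodic Theory, Springer, 1982.

\bibitem{DKR} N.~Dabrock, S.~Kn\"uttel, M.~R\"oger, ``Gradient-free'' diffuse approximations of the Willmore functional and Willmore flow, arXiv:2210.06191.

\bibitem{DG} E.~De Giorgi, Some remarks on $\Gamma$-convergence and least squares method, in: Composite Media and Homogenization Theory, Birkh\"auser, 1991, 135--142.

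\bibitem{dPKP} M.~del Pino, M.~Kowalczyk, F.~Pacard, Moduli space theory for the Allen--Cahn equation in the plane, Trans. Amer. Math. Soc. 365 (2013), 721--766.

\bibitem{FI} M.~Freguglia, M.~Inversi, Diffuse approximation of the Willmore energy via the Allen--Cahn first variation, arXiv:2612.31321.

\bibitem{Gui} C.~Gui, Even symmetry of some entire solutions to the Allen--Cahn equation in two dimensions, arXiv:1102.4022.

\bibitem{HT} J.~E.~Hutchinson, Y.~Tonegawa, Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory, Calc. Var. Partial Differential Equations 10 (2000), 49--84.

\bibitem{Kn} S.~Kn\"uttel, New diffuse approximations of the Willmore energy, the mean curvature flow, and the Willmore flow, Dissertation, TU Dortmund, 2023.

\bibitem{KLP} M.~Kowalczyk, Y.~Liu, F.~Pacard, The space of 4-ended solutions to the Allen--Cahn equation in the plane, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012), 761--781.

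\bibitem{Mo} L.~Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations, Comm. Pure Appl. Math. 38 (1985), 679--684.

\bibitem{MM} L.~Modica, S.~Mortola, Un esempio di $\Gamma^-$-convergenza, Boll. Un. Mat. Ital. B 14 (1977), 285--299.

\bibitem{NT} Y.~Nagase, Y.~Tonegawa, A singular perturbation problem with integral curvature bound, Hiroshima Math. J. 37 (2007), 455--489.

\bibitem{RS} M.~R\"oger, R.~Sch\"atzle, On a modified conjecture of De Giorgi, Math. Z. 254 (2006), 675--714.

\bibitem{Sch} R.~Sch\"atzle, Lower semicontinuity of the Willmore functional for currents, J. Differential Geom. 81 (2009), 437--456.

\bibitem{SV} M.~Solci, E.~Vitali, Variational models for phase separation, Interfaces Free Bound. 5 (2003), 27--46.

\end{thebibliography}

\end{document}
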